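\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[]{Counting lattice points in rational dilates from a single free sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stapledon proved that if a lattice polytope $P$ contains the origin, then the Ehrhart polynomials of infinitely many of the free sums $P^{\oplus n}$ determine the number of lattice points in every rational dilate of $P$. We show that one of these polynomials is enough, provided that $n \ge 40V^3\log V$ or that $n$ is a prime greater than $V^2$, where $V$ is the normalized volume of $P$. We also show that any $2r$ of them are enough, where $r$ is the denominator of the dual polyhedron. None of these bounds involves the dimension. Examples in dimensions two and three show that a positive power of $V$, respectively of $r$, cannot be avoided.
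\end{abstract}

\maketitle

Let $N_P$ be a lattice, and let $P \subseteq N_P \otimes \R$ be a full-dimensional lattice polytope with $0 \in P$. For $v$ in the cone spanned by $P$, put $|v|_P := \min\{\lambda \ge 0 \mid v \in \lambda P\}$. The $n$-fold \define{free sum} $P^{\oplus n}$ is the convex hull of $n$ copies of $P$, one in each summand of $N_P^n \otimes \R$. Equivalently,
\begin{equation}\label{e:sum}
P^{\oplus n} = \{ (v_1,\ldots,v_n) \mid |v_1|_P + \cdots + |v_n|_P \le 1 \}.
\end{equation}
We ask how many of these free sums are needed, and how large they must be, for their Ehrhart polynomials to determine the numbers $\#(\lambda P \cap N_P)$ for all $\lambda \in \Q_{\ge 0}$.

The two kinds of data are recorded by the \define{$h^*$-polynomial} $h^*(P;t)$ and by Stapledon's \define{weighted $h^*$-polynomial} $\tilde{h}(P;t)$ \cite{Weighted,Free}:
\[
\sum_{m \ge 0} \#(mP \cap N_P)\, t^m = \frac{h^*(P;t)}{(1-t)^{\dim P + 1}},
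\qquad
\sum_{v} t^{|v|_P} = \frac{\tilde{h}(P;t)}{(1-t)^{\dim P}}.
\]
Here $v$ runs over the lattice points of the cone spanned by $P$. Thus knowing $\tilde{h}(P;t)$ is the same as knowing $\#(\lambda P \cap N_P)$ for all $\lambda \ge 0$.

We take three facts from \cite[Remark~2, Lemma~4, Remarks~5 and~6]{Free}. First, $\tilde{h}(P;t)$ is a polynomial with fractional exponents and constant term $1$. Its coefficients are non-negative integers, and their sum is the \define{normalized volume} $\Vol(P)$. Second, if $\Psi$ is the linear map with $\Psi(t^j) = t^{\lceil j \rceil}$, then
\begin{equation}\label{e:power}
h^*(P^{\oplus n};t) = \Psi(\tilde{h}(P;t)^n).
\end{equation}
Third, replacing each exponent of $\tilde{h}(P;t)$ by its fractional part gives
\begin{equation}\label{e:blocks}
\sum_{F} \Vol(F) \sum_{i=0}^{m_F - 1} t^{i/m_F},
\end{equation}
where $F$ runs over the facets of $P$ with $0 \notin F$, and $m_F$ is the lattice distance from $F$ to the origin. We write $r_P$ for the least common multiple of the $m_F$. It is the least common denominator of the vertices of the dual polyhedron $P^\vee$.

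Our main result is the following. Logarithms are natural.

\begin{theorem}\label{t:main}
Let $P$ and $Q$ be full-dimensional lattice polytopes, of any dimensions, each containing the origin, and let $V = \Vol(P)$. Then $\tilde{h}(P;t) = \tilde{h}(Q;t)$ as soon as the equality
\[
h^*(P^{\oplus n};t) = h^*(Q^{\oplus n};t)
\]
holds
\begin{enumerate}
\item for one prime $n > V^2$; or
\item for $2r_P$ distinct positive integers $n$; or
\item for one integer $n \ge 3(r_P + r_Q)^2$; or
\item for one positive integer $n \ge 40 V^3 \log V$.
\end{enumerate}
\end{theorem}

In the other direction, Theorem~\ref{t:lower} shows that equality for all $n \le \sqrt{r_P/3}$ need not suffice. Example~\ref{x:polygons} shows the same for all $n \le V^{1/9 - o(1)}$. So polynomial growth is the correct behavior in each part of Theorem~\ref{t:main}, although we do not determine the optimal exponents.

\begin{remark}
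Using an inequality of Harris \cite{Harris}, Stapledon proved that $\tilde{h}(P;x) = \lim_{n} h^*(P^{\oplus n};x)^{1/n}$ for $x > 0$. He deduced the conclusion of Theorem~\ref{t:main} from equality for infinitely many $n$ \cite[Corollary~14, Remark~15]{Free}. Only finitely many weighted $h^*$-polynomials occur for a given dimension and volume, so his result also implies that there is some threshold for $n$ depending on these two numbers. It does not give a polynomial threshold, nor one that is independent of either number.

The case of part (2) with $r_P = 1$ and $n = 1,2$ follows from the theorem of Beck, Jayawant and McAllister \cite{BJM}, by which $h^*(Q^{\oplus 2};t) = h^*(Q;t)^2$ exactly when $r_Q = 1$. For the general theory of rational dilates see \cite{Linke,BER}, and for a recent treatment of free sums see \cite[Section~5]{Liu}. We know of no earlier bounds of the kind in Theorem~\ref{t:main}.
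\end{remark}

The proof uses nothing about $P$ and $Q$ beyond the three facts above. Call
\[
f(t) = t^{a_1} + \cdots + t^{a_V}, \qquad a_i \in \Q_{\ge 0},
\]
\define{admissible} if the multiset of fractional parts of the $a_i$ is a union of \define{blocks} of the form $\{0, \frac{1}{m}, \ldots, \frac{m-1}{m}\}$. The \define{index} $r$ of $f$ is the least common denominator of the $a_i$, which is the least common multiple of the block sizes. By \eqref{e:blocks}, $\tilde{h}(P;t)$ is admissible, with $V = \Vol(P)$ and $r = r_P$. The block sizes add up to $V$, a block of size $m$ has sum $\frac{m-1}{2}$, and $m \le e^{m/2}$. Hence each $a_i$ has denominator at most $V$, and
\begin{equation}\label{e:basic}
2f'(1) \in \Z, \qquad r \le e^{V/2}.
\end{equation}

Setting $t = 1$ shows that $\Vol(Q) = V$ in every part of Theorem~\ref{t:main}. Part (1) is therefore a consequence of the following explicit formula.

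\begin{lemma}\label{l:prime}
Let $V = \Vol(P)$, let $p > V^2$ be prime, and let $j \in \Q_{\ge 0}$. If $j$ has denominator at most $V$, then the coefficient of $t^j$ in $\tilde{h}(P;t)$ is the least non-negative residue modulo $p$ of the coefficient of $t^{\lceil pj \rceil}$ in $h^*(P^{\oplus p};t)$. Otherwise it is zero.
\end{lemma}
\begin{proof}
Write $\tilde{h}(P;t) = \sum_i t^{a_i}$. Then $\tilde{h}(P;t)^p \equiv \sum_i t^{pa_i}$ modulo $p$, so \eqref{e:power} gives
\[
h^*(P^{\oplus p};t) \equiv \sum_{i=1}^V t^{\lceil p a_i \rceil} \pmod p.
\]
Distinct rational numbers with denominators at most $V$ differ by at least $1/V^2 > 1/p$. So $j \mapsto \lceil pj \rceil$ is injective on the set of such numbers, and this set contains every $a_i$. Finally, the coefficients of $\tilde{h}(P;t)$ lie between $0$ and $V < p$.
\end{proof}

\begin{example}
The segments $P = [-1,1]$ and $Q = [0,2]$ both have $h^*$-polynomial $1 + t$. Modulo $5$,
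\begin{align*}
h^*(P^{\oplus 5};t) &= (1+t)^5 \equiv 1 + t^5, \\
h^*(Q^{\oplus 5};t) &= 1 + 15t + 15t^2 + t^3 \equiv 1 + t^3,
\end{align*}
from which we read off $\tilde{h}(P;t) = 1 + t$ and $\tilde{h}(Q;t) = 1 + t^{1/2}$. This pair also shows that part (2) of Theorem~\ref{t:main} is sharp when $r_P = 1$.
\end{example}

The remaining parts rest on an exact expression for $\Psi(f^n)$. For admissible $f$ of index $r$, put $\hat{f}(s) := \sum_i s^{ra_i} \in \Z[s]$.

\begin{lemma}\label{l:filter}
Let $f$ be admissible of index $r$, with $f(1) = V$. If $\zeta^r = 1$ and $\zeta \ne 1$, then $\hat{f}(\zeta)$ is an integer between $0$ and $V - 2$. Moreover, for $n \ge 1$,
\begin{align}
\Psi(f^n)(s^r) &= \frac{1}{r} \sum_{\zeta^r = 1} \frac{1 - s^r}{1 - \zeta s}\, \hat{f}(\zeta s)^n, \label{e:filter} \\
\Psi(f^n)'(1) &= nV^{n-1} f'(1) + \frac{V^n}{2} - \frac{1}{2r} \sum_{\zeta^r = 1} \hat{f}(\zeta)^n. \label{e:derivative}
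\end{align}
\end{lemma}
\begin{proof}
A block of size $m$ contributes $m$ to $\hat{f}(\zeta)$ if $\zeta^{r/m} = 1$, and $0$ otherwise. The numbers $r/m$ have no common factor. So if $\zeta \ne 1$, some block contributes $0$, and this block has size at least $2$.

We have $\frac{1 - s^r}{1 - \zeta s} = \sum_{j=0}^{r-1} (\zeta s)^j$. For $a \in \frac{1}{r}\Z$, the average over $\zeta$ of $\sum_{j=0}^{r-1} (\zeta s)^{ra + j}$ is $s^{r \lceil a \rceil}$. This proves \eqref{e:filter} by linearity.

Now differentiate \eqref{e:filter} with respect to $t = s^r$ at $s = 1$. The term $\zeta = 1$ gives $nV^{n-1}f'(1) + \frac{r-1}{2r}V^n$, and a term $\zeta \ne 1$ gives $-\frac{\hat{f}(\zeta)^n}{r(1 - \zeta)}$. Since $\frac{1}{1-\zeta}$ has real part $\frac12$, taking real parts yields \eqref{e:derivative}.
\end{proof}

Until the proof of Theorem~\ref{t:main} is complete, $f = \sum_{i=1}^V t^{a_i}$ and $g = \sum_{i=1}^V t^{b_i}$ denote \emph{distinct} admissible polynomials with constant term $1$, of indices $r$ and $r'$. We let $\zeta$ run over the $r$-th roots of unity and $\eta$ over the $r'$-th roots of unity, and we set
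\[
Z := \{ n \in \Z_{>0} \mid \Psi(f^n) = \Psi(g^n) \}.
\]
By \eqref{e:power}, it remains to show that $\#Z < 2r$, and that every element of $Z$ is less than both $3(r + r')^2$ and $40V^3 \log V$.

Let $\kappa = 2g'(1) - 2f'(1)$, which is an integer by \eqref{e:basic}. If $q(y)$ is a linear combination of the monomials $y^n$ with $n \in Z \cup \{0\}$, then \eqref{e:derivative} gives
\begin{equation}\label{e:moments}
\frac{1}{r'} \sum_{\eta} q(\hat{g}(\eta)) - \frac{1}{r} \sum_{\zeta} q(\hat{f}(\zeta)) = \kappa\, q'(V).
\end{equation}
Part (2) assumes nothing about $r_Q$, so we first recover the index. We adapt the classical uniqueness argument for moment problems on Chebyshev systems \cite{KS}.

\begin{lemma}\label{l:index}
If $\#Z \ge 2r$, then $r' = r$.
\end{lemma}
\begin{proof}
Let $A \subseteq [0,V]$ be the set of values $\hat{f}(\zeta)$, and let $A_+$ be the set of its positive elements. Then $V \in A_+$, and $k := \#A_+ \le r$, with strict inequality if $0 \in A$. By Descartes' rule of signs, a non-zero real polynomial with at most $l + 1$ terms has at most $l$ positive zeros, counted with multiplicity.

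Choose $2k+1$ exponents as follows. If $0 \in A$, take them all from $Z$. If $0 \notin A$, take $0$ and $2k$ elements of $Z$. Some non-zero real polynomial $q$ with these exponents satisfies $q = q' = 0$ on $A_+$. By Descartes' rule, these zeros are exactly double, there are no other positive zeros, and all $2k+1$ coefficients are non-zero. In particular, $q(0) = 0$ if and only if $0 \in A$. After a change of sign, $q$ vanishes on $A$ and is positive on $[0,\infty) \smallsetminus A$. Now \eqref{e:moments} reads $\sum_\eta q(\hat{g}(\eta)) = 0$, so every $\hat{g}(\eta)$ lies in $A$.

Next choose $k+1$ exponents from $Z$. By Descartes' rule, a polynomial $q$ with these exponents is determined by its values on $A_+$ and by $q'(V)$. Hence these $k+1$ numbers can be prescribed freely. Take $q(V) = 1$, $q'(V) = 0$, and $q = 0$ on the rest of $A_+$, and note that $q(0) = 0$. By Lemma~\ref{l:filter}, the value $V$ occurs only for $\zeta = 1$ and $\eta = 1$. So \eqref{e:moments} reads $1/r' - 1/r = 0$.
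\end{proof}

Put $t = x^{rr'}$, and let $(y_i,\ell_i)$, for $1 \le i \le r + r'$, be the following pairs of polynomials in $\C[x]$:
\[
\big(\hat{f}(\zeta x^{r'}),\ 1 - \zeta x^{r'}\big), \qquad \big(\hat{g}(\eta x^{r}),\ 1 - \eta x^{r}\big).
\]
By \eqref{e:filter}, there are constants $\gamma_i \in \{\frac{1}{r}, -\frac{1}{r'}\}$ such that
\begin{equation}\label{e:relation}
\sum_{i=1}^{r + r'} \gamma_i \frac{y_i^n}{\ell_i} = 0 \qquad \textrm{for all } n \in Z.
\end{equation}
Each $y_i$ has constant term $1$, and \emph{the $y_i$ are pairwise distinct}. Indeed, the polynomials $\hat{f}(\zeta x^{r'})$ differ from one another because $\gcd(r, ra_1, \ldots, ra_V) = 1$, and likewise for $g$. Replacing coefficients by their absolute values turns $\hat{f}(\zeta x^{r'})$ into $f$ and $\hat{g}(\eta x^r)$ into $g$, so these differ as well. In particular, $y_i/y_j$ is non-constant for $i \ne j$.

\begin{proof}[Proof of part (2) of Theorem~\ref{t:main}]
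Suppose that $Z$ contains $n_1 < \cdots < n_{2r}$. By Lemma~\ref{l:index}, $r + r' = 2r$, so \eqref{e:relation} shows that the square matrix $(y_i^{n_j})$ is singular over $\C(x)$. On the other hand,
\[
\det (y_i^{n_j}) = S(y_1,\ldots,y_{2r}) \prod_{i<j} (y_j - y_i),
\]
where $S$ is a Schur polynomial. The product is non-zero, and at $x = 0$ the first factor takes the value $S(1,\ldots,1) = \prod_{i<j} \frac{n_j - n_i}{j - i} \ne 0$. This is a contradiction.
\end{proof}

For part (3) we apply the Wronskian method to \eqref{e:relation}. The method is standard for sums of powers of polynomials and for unit equations over function fields \cite{NS,Voloch,BM}, and it underlies the bounds for zeros of linear recurrences in \cite{FP}. We give the argument in full, since we need a bound that is independent of the degrees of the $y_i$.

\begin{proof}[Proof of part (3) of Theorem~\ref{t:main}]
Let $n \in Z$ with $n \ge 2$. After renumbering, let $y_1^n/\ell_1, \ldots, y_k^n/\ell_k$ be a minimal subfamily that is linearly dependent over $\C$. Then $2 \le k \le r + r'$. If $k = 2$, then $(y_1/y_2)^n$ is a constant multiple of $\ell_1/\ell_2$, whose zeros and poles in $\C$ are simple. This would force $y_1/y_2$ to be constant. Hence $k \ge 3$.

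Let $z_i = y_i/\gcd(y_1,\ldots,y_k)$ and $H = \max_{i \le k} \deg z_i$. Two of $y_1,\ldots,y_k$ come from the same polynomial $f$ or $g$. Their ratio is a non-constant rational function of $x^{r'}$ or of $x^r$, and therefore $H \ge \min(r,r')$.

There are non-zero constant multiples $u_i$ of $z_i^n/\ell_i$ with $u_1 + \cdots + u_k = 0$, and any $k-1$ of them are linearly independent. So the Wronskian $W$ of any $k - 1$ of them is non-zero and, up to sign, does not depend on which one is omitted. For each $j$,
\begin{equation}\label{e:wronskian}
\Lambda := \frac{W}{u_1 \cdots u_k} = \pm \frac{1}{u_j} \det \Big( \frac{u_i^{(l)}}{u_i} \Big)_{i \ne j,\ 0 \le l \le k-2}.
\end{equation}
The entry $u_i^{(l)}/u_i$ is regular at infinity. Its poles have order at most $k-2$ and lie at zeros of $z_i \ell_i$. At any point of $\C$ we may choose $j$ so that $z_j$ does not vanish, and then $1/u_j$ is regular there. Since $\sum_i \deg \ell_i \le 2rr'$, it follows that $\Lambda$ has at most $(k-2)(kH + 2rr')$ poles in $\C$, counted with multiplicity.

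Choosing instead $j$ with $\deg z_j = H$ in \eqref{e:wronskian}, we see that $\Lambda$ has order of vanishing at least $nH - 2rr'$ at infinity. This order cannot exceed the number of poles in $\C$. Hence
\[
n \le k(k-2) + \frac{2(k-1)rr'}{H} \le k(k-2) + 2(k-1)\max(r,r') < 3(r+r')^2. \qedhere
\]
\end{proof}

The index need not be bounded by a polynomial in the volume, so part (4) requires a different argument. To remove the dependence on the dimension, we use the following bound from integer programming \cite[Theorem~17.1]{Schrijver}. If a system $Ax \le b$ with integer coefficients and $k$ unknowns has an integer solution, then it has one with entries at most $(k+1)\Delta$ in absolute value. Here $\Delta$ is the largest absolute value of a minor of the matrix $(A \mid b)$.

\begin{proof}[Proof of part (4) of Theorem~\ref{t:main}]
Since $f \ne g$, we have $V \ge 2$. Suppose that $n \in Z$ and $n \ge 40V^3 \log V$. In particular, $n \ge V^2$.

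We first show that $r = r'$. Taking $q(y) = (y/V)^n$ in \eqref{e:moments} gives
\[
\frac{1}{r'} \sum_\eta \Big(\frac{\hat{g}(\eta)}{V}\Big)^n - \frac{1}{r} \sum_\zeta \Big(\frac{\hat{f}(\zeta)}{V}\Big)^n = \frac{\kappa n}{V}.
\]
Both averages lie in $(0,1]$ and $\kappa \in \Z$, so $\kappa = 0$. Then Lemma~\ref{l:filter} and \eqref{e:basic} give
\[
\Big| \frac{1}{r} - \frac{1}{r'} \Big| \le \Big(1 - \frac{2}{V}\Big)^n \le e^{-2V} < \frac{1}{rr'},
\]
and so $r = r'$.

Next we make the exponents small. Write $a_i = \alpha_i + \xi_i$ and $b_i = \beta_i + \theta_i$, with $\alpha_i,\beta_i \in [0,1)$ and $\xi_i,\theta_i \in \Z_{\ge 0}$. Since $\Psi(f^n) = \Psi(g^n)$, there is a permutation $(i_1,\ldots,i_n) \mapsto (j_1,\ldots,j_n)$ of $\{1,\ldots,V\}^n$ such that, for every tuple,
\[
\sum_l \xi_{i_l} - \sum_l \theta_{j_l} = \Big\lceil \sum_l \beta_{j_l} \Big\rceil - \Big\lceil \sum_l \alpha_{i_l} \Big\rceil.
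\]
Fix this permutation and the $\alpha_i,\beta_i$, and regard these as equations in $2V$ non-negative integer unknowns $\xi_i,\theta_i$. For each pair $(i,j)$, also impose whichever of $a_i < b_j$, $a_i = b_j$, $a_i > b_j$ currently holds. Each such condition says that $\xi_i - \theta_j$ is at most, equal to, or at least a constant in $\{-1,0,1\}$.

Every integer solution of this system defines two admissible polynomials of index $r$ whose $n$-th powers have the same image under $\Psi$. The two are distinct, because the set of pairs with $a_i = b_j$ is unchanged. In each row of the augmented matrix, the absolute values of the entries add up to at most $3n$, so every minor has absolute value at most $(3n)^{2V+1}$. By the bound quoted above, and since $2V + 2 \le 3n$, we may assume that
\[
0 \le a_i, b_i \le D := (3n)^{2V+2}.
\]
The constant terms of $f$ and $g$ may have changed, but they play no further role.

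Now put $s = e^{z/r}$ and $c_\zeta(z) = \frac{1}{r}\sum_{j=0}^{r-1} (\zeta s)^j$. By \eqref{e:filter}, we have an identity of entire functions of $z$:
\[
E(z) := c_1(z) \big( \hat{f}(s)^n - \hat{g}(s)^n \big) = - \sum_{\zeta \ne 1} c_\zeta(z) \big( \hat{f}(\zeta s)^n - \hat{g}(\zeta s)^n \big).
\]
Let $\nu$ be the least positive integer with $\delta := \sum_i a_i^\nu - \sum_i b_i^\nu \ne 0$. By Newton's identities, $\nu \le V$. The first expression for $E(z)$ shows that its coefficient of $z^\nu$ is $nV^{n-1}\delta/\nu!$. As $|\delta| \ge r^{-\nu}$, this coefficient has absolute value at least $V^n (rV)^{-\nu}$.

On the circle $|z| = \frac{1}{2VD}$, we have $|e^{az} - 1| \le 1/V$ for $0 \le a \le D$. Let $\zeta \ne 1$. Since $c_\zeta(0) = 0$, we get $|c_\zeta(z)| \le 1/2$ on this circle. By Lemma~\ref{l:filter}, $|\hat{f}(\zeta s)|$ and $|\hat{g}(\zeta s)|$ are at most $V - 1$ there. The second expression for $E(z)$ then gives $|E(z)| \le r(V-1)^n$, and Cauchy's estimate yields
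\[
V^n (rV)^{-\nu} \le r (V-1)^n (2VD)^\nu.
\]
Using $r \le e^{V/2} \le (3n)^{V/4}$, $2V^2 \le 3n$ and $V \ge 2$, we obtain
\[
e^{n/V} \le \Big( \frac{V}{V-1} \Big)^n \le r (2rV^2D)^V \le (3n)^{V(9V + 13)/4} \le (3n)^{4V^2}.
\]
Thus $n/\log(3n) \le 4V^3$. But $y/\log(3y)$ is increasing for $y \ge 1$, and it exceeds $4V^3$ at $y = 40V^3\log V$, because $120 \log V < V^7$ for $V \ge 2$. This is a contradiction.
\end{proof}

Parts (2) and (3) extend to rational polytopes, for which $r_P$ again denotes the least common denominator of the vertices of $P^\vee$.

\begin{corollary}
Let $P$ and $Q$ be full-dimensional rational polytopes, each containing the origin. Suppose that $P^{\oplus n}$ and $Q^{\oplus n}$ have the same Ehrhart quasi-polynomial for $2r_P$ distinct positive integers $n$, or for one $n \ge 3(r_P + r_Q)^2$. Then $\#(\lambda P \cap N_P) = \#(\lambda Q \cap N_Q)$ for all $\lambda \ge 0$.
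\end{corollary}
\begin{proof}
Comparing degrees shows that $P$ and $Q$ have the same dimension $d$. Choose $k \in \Z_{>0}$ such that $kP$ and $kQ$ are lattice polytopes, and let $f(t) = \tilde{h}(kP;t^k)$. Modulo $1$, multiplication by $k$ turns a block of size $m$ into $\gcd(k,m)$ blocks of size $m/\gcd(k,m)$. So $f$ is admissible with constant term $1$. Its index is $r_{kP}/\gcd(k,r_{kP})$, which equals $r_P$ because $P^\vee = k(kP)^\vee$. From $|v|_P = k|v|_{kP}$ and \eqref{e:sum},
\[
\sum_v t^{|v|_P} = \frac{f(t)}{(1 - t^k)^d}, \qquad
\sum_{m \ge 0} \#(mP^{\oplus n} \cap N_P^n)\, t^m = \frac{\Psi(f^n)}{(1-t)(1-t^k)^{nd}}.
\]
The same holds for $Q$ and $g(t) = \tilde{h}(kQ;t^k)$. The proofs of parts (2) and (3) now show that $f = g$.
\end{proof}

We turn to lower bounds. Our construction begins with rational polygons whose Ehrhart quasi-polynomials differ by a multiple of a prescribed periodic function. For the related problem of prescribing the periods of the coefficients, see \cite{MM}.

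\begin{lemma}\label{l:polygons}
Let $r$ be prime, and let $\omega \colon \Z \to \Z$ be $r$-periodic with $\omega(0) = 0$. There are convex polygons $R_1,R_2$ with vertices in $\frac{1}{r}\Z^2$, a polynomial $p \in \Q[k]$ of degree at most $2$, and constants $b \in \Q$ and $c \in \Z_{>0}$, such that for all $k \in \Z_{\ge 0}$,
\begin{align*}
\#(kR_1 \cap \Z^2) &= p(k) + b\,\varepsilon(k), \\
\#(kR_2 \cap \Z^2) &= p(k) + b\,\varepsilon(k) + c\,\omega(k).
\end{align*}
Here $\varepsilon(k) = 1$ if $r$ divides $k$, and $\varepsilon(k) = 0$ otherwise.
\end{lemma}
\begin{proof}
Let $T(k)$ and $U(k)$ count the points of $\Z_{\ge 0}^2$ with $rx + y < k$ and with $\frac{r}{r-1}x + y < k$, respectively. Then $T(k)$ is the sum of $\max(k - i,0)$ over the integers $i \ge 0$ with $i \equiv 0 \pmod r$. Likewise, $U(k)$ is the same sum over $i \not\equiv -1 \pmod r$, since these are the values of $\lfloor \frac{rx}{r-1} \rfloor$. If $\rho(k)$ is the least non-negative residue of $k$ modulo $r$, then summing gives
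\begin{equation}\label{e:TU}
\begin{split}
T(k) &= \frac{k^2 + rk + \rho(k)(r - \rho(k))}{2r}, \\
T(k) + U(k) &= \binom{k+1}{2} + k - \frac{k - \rho(k)}{r}.
\end{split}
\end{equation}
Let $\mathcal{L}$ be the $\Q$-span of the functions $k \mapsto T(jk)$ and $k \mapsto U(jk)$, for $j \in \Z_{>0}$. Since $T(rk) = \frac{r}{2}(k^2 + k)$ and $T(2rk) = r(2k^2 + k)$, it contains $k$ and $k^2$. By \eqref{e:TU}, it then contains $\rho(jk)$ and $\rho(jk)^2$ for all $j$.

We claim that $\omega \in \mathcal{L}$. It is enough to show that $\rho(jk)$ and $\rho(jk)^2$, for $0 < j < r$, span the complex-valued functions on the group $(\Z/r\Z)^\times$. Their span is invariant under this group. If it were a proper subspace, some character $\chi$ would satisfy
\[
\sum_{k=1}^{r-1} \chi(k)k = \sum_{k=1}^{r-1} \chi(k)k^2 = 0.
\]
Then $\chi$ would be non-trivial, and the generalized Bernoulli numbers $B_{1,\chi} = \frac{1}{r}\sum \chi(k)k$ and $B_{2,\chi} = \frac{1}{r}\sum \chi(k)(k^2 - rk)$ would both vanish. However, $B_{1,\chi} \ne 0$ for odd $\chi$, and $B_{2,\chi} \ne 0$ for even $\chi$ \cite[Chapter~4]{Washington}. This proves the claim.

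Clearing denominators, we get $c\,\omega = \phi_1 - \phi_2$, where $c \in \Z_{>0}$ and each $\phi_i$ is a finite sum of functions $T(jk)$ and $U(jk)$, with repetitions allowed. Add $\sum_{j=2}^{r-1} \phi_1(jk)$ to both $\phi_1$ and $\phi_2$. By \eqref{e:TU}, the old $\phi_1$ is a polynomial of degree at most $2$ plus an $r$-periodic function. As $r$ is prime, the new $\phi_1$ is a polynomial of degree at most $2$ plus a multiple of $\varepsilon$.

Suppose that each $\phi_i$ has at most $L$ summands, with $L \ge 1$. Let $R$ be a large integer dilate of $\conv\{ (l, \binom{l}{2}) \mid 0 \le l \le L+1 \}$. At each of the $L$ vertices with $1 \le l \le L$, the primitive edge vectors form a basis of $\Z^2$. They give lattice coordinates $(x,y)$ in which $R$ lies in the positive quadrant and agrees with it near the origin.

Assign a different one of these vertices to each summand of $\phi_i$. At that vertex, remove from $R$ the triangle $rx + y < j$ if the summand is $T(jk)$, and the triangle $\frac{r}{r-1}x + y < j$ if it is $U(jk)$. If $R$ is large enough, the closures of these triangles are disjoint and lie in $R$. What remains is a convex polygon $R_i$ with vertices in $\frac{1}{r}\Z^2$, and
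\[
\#(kR_i \cap \Z^2) = \#(kR \cap \Z^2) - \phi_i(k)
\]
for all $k \ge 0$. Since $\#(kR \cap \Z^2)$ is a quadratic polynomial in $k$, the lemma follows.
\end{proof}

\begin{theorem}\label{t:lower}
Let $K$ be a positive integer and let $r \ge 3K^2$ be prime. There are three-dimensional lattice polytopes $P_1,P_2$ containing the origin, with $r_{P_1} = r_{P_2} = r$, such that $\tilde{h}(P_1;t) \ne \tilde{h}(P_2;t)$ but
\[
h^*(P_1^{\oplus n};t) = h^*(P_2^{\oplus n};t) \qquad \textrm{for } 1 \le n \le K.
\]
\end{theorem}
\begin{proof}
The polynomial $w(s) = s(1-s)^{3K-2}$ has degree less than $r$. Write it as $\sum_{k=0}^{r-1} \omega(k)s^k$, extend $\omega$ periodically, and apply Lemma~\ref{l:polygons}. Let $P_i \subseteq \R^3$ be the convex hull of the origin and $rR_i \times \{r\}$. This is a lattice polytope. Its only facet avoiding the origin is at lattice distance $r$, so $r_{P_i} = r$.

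The lattice points $v$ with $|v|_{P_i} = k/r$ are those of $kR_i \times \{k\}$. Put $s = t^{1/r}$ and $u(s) = \sum_{k \ge 0} p(k)s^k = a(s)/(1-s)^3$, where $a$ is a polynomial of degree at most $2$. Then
\begin{align*}
\tilde{h}(P_1;t) &= (1-t)^3 u(s) + b(1-t)^2, \\
\tilde{h}(P_2;t) &= \tilde{h}(P_1;t) + c(1-t)^2 w(s).
\end{align*}
These are distinct. For $n \le K$, the difference of their $n$-th powers is a $\Q[t]$-linear combination of the functions
\[
u(s)^i w(s)^j = a(s)^i s^j (1-s)^{(3K-2)j - 3i}, \qquad i \ge 0,\ j \ge 1,\ i + j \le K.
\]
Here $(3K-2)j - 3i \ge 1$. So $u^iw^j$ is a polynomial divisible by $s(1-s)$, of degree at most $(3K-1)j - i \le r$. That is, it is a linear combination of $s, s^2, \ldots, s^r$ whose coefficients add up to zero. Since $\Psi$ sends each of these monomials to $t$, we get $\Psi(u^iw^j) = 0$. As $\Psi$ is $\Q[t]$-linear, the result follows from \eqref{e:power}.
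\end{proof}

\begin{example}\label{x:polygons}
A power of the volume is needed even for polygons with the origin in their interior. For $M \ge 2$ and $\{0,M\} \subseteq I \subseteq \{0,1,\ldots,M\}$, let
\[
P_I = \conv\{ (\pm i, i^2 - 1) \mid i \in I \}, \qquad \textrm{so that } \Vol(P_I) \le 4M^3.
\]
The top edge of $P_I$ does not depend on $I$. Consecutive elements $i < j$ of $I$ give two edges of lattice length $j - i$, lying on the lines $\pm(i+j)x - y = ij + 1$. Their lattice distance from the origin is $ij + 1$, which increases strictly along $I$.

By repeatedly removing a largest block from \eqref{e:blocks}, one recovers from $\tilde{h}(P_I;t)$ the total length of the edges at each lattice distance. This gives the successive gaps of $I$, and hence $I$. So the $2^{M-1}$ polynomials $\tilde{h}(P_I;t)$ are distinct.

On the other hand, $h^*(P_I^{\oplus n};t)$ has constant term $1$ and $2n$ further coefficients, each a non-negative integer less than $(4M^3)^n$. The list of these polynomials for $1 \le n \le K$ therefore takes at most $(4M^3)^{2K^3}$ values. This is less than $2^{M-1}$ if $K \ge 2$ and $M = \lceil CK^3 \log K \rceil$, for a large absolute constant $C$. Thus there are two polygons of normalized volume $O(K^9 \log^3 K)$ with different weighted $h^*$-polynomials, whose $n$-fold free sums have the same Ehrhart polynomial for every $n \le K$.
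\end{example}

\begin{remark}
Let $K(r)$ be the least $K$ such that the polynomials $h^*(P^{\oplus n};t)$ with $n \le K$ determine $\tilde{h}(P;t)$, in the sense of Theorem~\ref{t:main}, whenever $r_P = r$. We have shown that $K(1) = 2$, that $K(r) \le 2r$ for all $r$, and that $K(r) > \sqrt{r/3}$ for prime $r$. The order of growth of $K(r)$ remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BER}
Matthias Beck, Sophia Elia and Sophie Rehberg, \emph{Rational Ehrhart theory}, arXiv:2110.10204.

\bibitem{BJM}
Matthias Beck, Pallavi Jayawant and Tyrrell McAllister, \emph{Lattice-point generating functions for free sums of convex sets}, J. Combin. Theory Ser. A \textbf{120} (2013), 1246--1262.

\bibitem{BM}
W. Dale Brownawell and David Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

\bibitem{FP}
Clemens Fuchs and Attila Peth\H{o}, \emph{Effective bounds for the zeros of linear recurrences in function fields}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 749--766.

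\bibitem{Harris}
Terence Harris, Solution to Question 8, Sydney University Mathematical Society Problem Competition, 2015.

\bibitem{KS}
Samuel Karlin and William Studden, \emph{Tchebycheff systems: with applications in analysis and statistics}, Interscience, New York, 1966.

\bibitem{Linke}
Eva Linke, \emph{Rational Ehrhart quasi-polynomials}, J. Combin. Theory Ser. A \textbf{118} (2011), 1966--1978.

\bibitem{Liu}
Feihu Liu, \emph{Ehrhart properties under operations on lattice polytopes}, arXiv:2610.06338.

\bibitem{MM}
Tyrrell McAllister and Matthew Moriarity, \emph{Ehrhart quasi-period collapse in rational polygons}, arXiv:1509.03680.

\bibitem{NS}
Donald Newman and Morton Slater, \emph{Waring's problem for the ring of polynomials}, J. Number Theory \textbf{11} (1979), 477--487.

\bibitem{Schrijver}
Alexander Schrijver, \emph{Theory of linear and integer programming}, Wiley, Chichester, 1986.

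\bibitem{Weighted}
Alan Stapledon, \emph{Weighted Ehrhart theory and orbifold cohomology}, Adv. Math. \textbf{219} (2008), 63--88.

\bibitem{Free}
Alan Stapledon, \emph{Counting lattice points in free sums of polytopes}, J. Combin. Theory Ser. A \textbf{151} (2017), 51--60; arXiv:1601.00177.

\bibitem{Voloch}
Jos\'e Felipe Voloch, \emph{Diagonal equations over function fields}, Bol. Soc. Brasil. Mat. \textbf{16} (1985), 29--39.

\bibitem{Washington}
Lawrence Washington, \emph{Introduction to cyclotomic fields}, second edition, Graduate Texts in Mathematics \textbf{83}, Springer, New York, 1997.

\end{thebibliography}

\end{document}
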